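# A short proof that minimal universality criterion sets are finite and unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kala, Krásenský and Romeo proved that over a totally real number field the minimal universality criterion set is unique, is finite, and consists of the critical elements. The known proofs rest on the asymptotic local–global principle of Hsia, Kitaoka and Kneser. We give a short proof of the full theorem that uses neither this principle nor the theory of lattices over local rings. Beyond basic algebraic number theory, it needs only Lagrange's four-square theorem and the Hasse–Minkowski theorem for quadratic spaces.

## 1. Introduction

Let $K$ be a totally real number field of degree $d$, with ring of integers $\mathcal O$, unit group $\mathcal U$, and set of totally positive integers $\mathcal O^+$.

A *positive module* is an $\mathcal O$-module $\Lambda$ spanning a $K$-vector space $K\Lambda$, possibly of infinite dimension, with a symmetric bilinear form $B$ on $K\Lambda$ such that
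$$Q(v):=B(v,v)\in\mathcal O^+\qquad\text{for all nonzero } v\in\Lambda .$$
This forces $2B(\Lambda,\Lambda)\subset\mathcal O$. A *lattice* is a finitely generated positive module. A lattice is *classical* if $B$ takes values in $\mathcal O$ on it. It is *diagonal* if it is an orthogonal sum of lattices $\langle\beta\rangle=(\mathcal O,\beta x^2)$.

We say that $\Lambda$ *represents* the elements, and the subsets, of $Q(\Lambda)$. This set is stable under multiplication by $\mathcal U^2$, so we may also speak of representing classes in $\mathcal O^+/\mathcal U^2$. We denote a class and a chosen representative by the same letter.

Let $\mathcal X$ be a family of lattices closed under $L\mapsto L\perp\langle\beta\rangle$ for all $\beta\in\mathcal O^+$. The five standard examples are the families of all, classical, free, classical free, and diagonal lattices. Let $S\subset\mathcal O^+/\mathcal U^2$.

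* A subset $C\subset S$ is a *criterion set* for $S$ if every $L\in\mathcal X$ that represents $C$ represents $S$.
* A class $\alpha\in S$ is *critical* if some $L\in\mathcal X$ represents $S\setminus\{\alpha\}$ but not $\alpha$. We call such an $L$ a *witness* for $\alpha$, and write $\mathcal C_S^{\mathcal X}$ for the set of critical classes.

**Theorem A** (Kala–Krásenský–Romeo). *The set $\mathcal C_S^{\mathcal X}$ is finite, and a subset of $S$ is a criterion set if and only if it contains $\mathcal C_S^{\mathcal X}$. In particular, $\mathcal C_S^{\mathcal X}$ is the unique minimal criterion set.*

For all lattices and $S=\mathcal O^+/\mathcal U^2$, this is [KKR, Theorem 1.1]. For arbitrary $S$ and the standard families, see [KKR, Theorems 3.3 and 5.1].

### Previous proofs

Over $\mathbb Z$, the model results are the 15-Theorem of Conway–Schneeberger (see [Bh]) and the 290-Theorem of Bhargava–Hanke [BH]. Finiteness for arbitrary $S$ was announced by Bhargava and proved in greater generality by Kim, Kim and Oh [KKO]. Uniqueness is due to Kim, Lee and Oh [KLO, Theorem 2.2].

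Over number fields, the central tool has been the theorem of Hsia, Kitaoka and Kneser [HKK]: a lattice of rank at least 5 represents every totally positive integer of sufficiently large norm that it represents locally. Its arithmetic proof uses genera, spinor genera and strong approximation; see [KMVY] for an outline and an explicit version.

* The proof of Theorem A in [KKR] builds a chain of lattices, studies it over each completion using unimodular lattices and square classes, and applies [HKK]. For finiteness it quotes Chan and Oh [CO, Theorem 5.7].
* Krásenský and Romeo [KR, §3] recently gave a simpler proof of finiteness by developing escalation over number fields. They take the characterization by critical elements from [KKR], and they still rely on [HKK]. To my knowledge, this is the simplest previous route to Theorem A.
* Prakash [Pr] proves an analogue for universal diagonal forms of even degree, replacing [HKK] by Birch's circle-method theorem.

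### What is new

The new contribution is the proof. We deduce both uniqueness and finiteness from one statement.

**Theorem B.** *Every positive module $\Lambda$ contains a lattice $L$ with $Q(L)=Q(\Lambda)$.*

The main point is that Theorem B has a direct proof. In infinite rank there is room for as many orthogonal sums of four squares as we like. The work previously done by local lattice theory and [HKK] then reduces to solving one congruence,
$$mst+bs+b't\equiv mr\pmod c .$$
We use no integral local–global principle, no earlier finiteness theorem and no theory of escalations. Dyadic primes need no separate treatment. Like the original proof, ours gives no explicit bound for the critical elements; for such bounds over real quadratic fields, see [KMVY].

Several ideas are borrowed. The norm comparison in Step 2 of Section 4 is from [KKR, Proposition 3.1]. The Cauchy–Schwarz bound in Step 3 is the one underlying escalation [Bh, KR]. Meeting a congruence with one vector and representing the remainder in its orthogonal complement is a classical device, also used in [HKK]. Combining cones with four squares is a familiar way to build universal forms; compare [Ki, BK].

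## 2. The classical inputs

Embed $K$ in $\mathbb R^d$ by its real embeddings $\sigma_1,\dots,\sigma_d$. Then $K$ is dense, and every bounded subset of $\mathcal O$ is finite. Write $\operatorname{Tr}$ and $\mathrm N$ for the trace and norm to $\mathbb Q$. We use three textbook facts.

**(L)** *Every nonnegative rational integer is a sum of four squares of rational integers.*

**(D)** *There is $\delta>0$ such that every class in $\mathcal O^+/\mathcal U^2$ contains an element $\alpha$ with $\sigma_i(\alpha)\ge\delta\operatorname{Tr}\alpha$ for all $i$.*

Indeed, by Dirichlet's unit theorem, the logarithmic image of $\mathcal U^2$ is cocompact in the hyperplane $\sum x_i=0$. Multiplying $\alpha$ by the square of a unit therefore brings $(\log\sigma_i(\alpha))_i$ within a bounded distance of the diagonal. We fix $\delta$ and call the elements of $\mathcal O^+$ satisfying these inequalities *balanced*.

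**(HM)** *A totally positive definite quadratic space over $K$ of dimension at least 4 represents every totally positive $\gamma\in K$.*

Indeed, take a four-dimensional subspace and add the form $-\gamma x^2$. The resulting form is indefinite at every real place. Having five variables, it is isotropic at every finite place [OM, 63:19]. By the Hasse–Minkowski theorem [OM, 66:1] it has a nontrivial zero over $K$, and $x\neq0$ there by definiteness.

Fact (HM) concerns vector spaces and gives no control of denominators. We use it only to choose finitely many vectors.

## 3. Proof of Theorem B

Suppose first that $K\Lambda$ has finite dimension, with basis $v_1,\dots,v_n\in\Lambda$. The map $v\mapsto(2B(v,v_i))_i$ embeds $\Lambda$ in $\mathcal O^n$. So $\Lambda$ is finitely generated, and we take $L=\Lambda$.

For the rest of this section, assume that $K\Lambda$ has infinite dimension. The orthogonal complement of any finite set then has infinite dimension too. Repeated use of (HM) gives:

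> $(*)$ For any finite set $F\subset K\Lambda$, we can find finitely many pairwise orthogonal vectors in $K\Lambda$, all orthogonal to $F$, with any prescribed totally positive values of $Q$.

Note also that every vector of $K\Lambda$ has a positive integer multiple in $\Lambda$.

**Lemma 1.** *There is a lattice $M\subset\Lambda$ such that $Q(\Lambda)\subset Q(M)+c\mathcal O$ for every integer $c\ge1$.*

*Proof.* Choose five orthonormal vectors by $(*)$ and clear denominators. This gives pairwise orthogonal vectors $e,e_1,\dots,e_4\in\Lambda$ on which $Q$ has the same value $a\in\mathbb Z_{>0}$. Put $m=4a$. Since $\mathcal O/m\mathcal O$ is finite, there is a lattice $M\subset\Lambda$ containing these five vectors with
$$Q(\Lambda)\subset Q(M)+m\mathcal O .$$

Let $c\geq1$ and $\alpha\in Q(\Lambda)$. Write $\alpha=Q(v)+mr$ with $v\in M$ and $r\in\mathcal O$. By (L), some $f\in\sum\mathbb Ze_i$ has $Q(f)=(c-1)a$. For $s,t\in\mathcal O$ we then have
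$$Q\bigl(v+(s+t)e+(s-t)f\bigr)\equiv Q(v)+mst+bs+b't\pmod{c\mathcal O},$$
where $b=2B(v,e+f)$ and $b'=2B(v,e-f)$ lie in $\mathcal O$. So it suffices to solve
$$mst+bs+b't=mr\tag{1}$$
in $\mathcal O/c\mathcal O$.

By the Chinese remainder theorem, we may work in a ring $\mathcal O/\mathfrak p^k$ with $\mathfrak p$ prime. Of any two elements of this ring, one divides the other. By the symmetry of (1), we may assume $b\mid b'$. Choose $t\in\{0,1\}$ so that $g=b+mt$ divides both $b$ and $b+m$. Then $g$ divides $m$ and $b'$. Equation (1) now reads $gs=mr-b't$, which has a solution $s$. ∎

**Lemma 2.** *For every lattice $M\subset\Lambda$ there are a lattice $P\subset\Lambda$ orthogonal to $M$ and an integer $c\ge1$ such that $c\mathcal O^+\subset Q(P)$.*

*Proof.* For balanced $\alpha$, the point $\alpha/\operatorname{Tr}\alpha$ lies in the compact set $[\delta,1]^d$. Choose totally positive $\gamma_1,\dots,\gamma_d\in K$ close to the standard basis vectors of $\mathbb R^d$. If they are close enough, they form a basis of $\mathbb R^d$ in which every point of $[\delta,1]^d$ still has positive coordinates.

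The $\gamma_i$ are then a $\mathbb Q$-basis of $K$. After dividing them by a positive integer, we may assume $\mathcal O\subset\sum\mathbb Z\gamma_i$. Thus every balanced element has the form $\sum n_i\gamma_i$ with $n_i\in\mathbb Z_{>0}$.

By $(*)$, choose pairwise orthogonal vectors $u_{ij}\in K\Lambda$, orthogonal to $M$, with
$$Q(u_{ij})=\gamma_i\qquad(1\le i\le d,\ 1\le j\le4).$$
Put $P_0=\sum\mathcal Ou_{ij}$. By (L), the set $Q(P_0)$ contains every balanced element, so by (D) it contains $\mathcal O^+$. Choose an integer $k\ge1$ with $kP_0\subset\Lambda$, and take $P=kP_0$ and $c=k^2$. ∎

*Proof of Theorem B.* Take $M$ from Lemma 1, and then $P$ and $c$ from Lemma 2. Since $M$ works for every modulus and $\mathcal O/c\mathcal O$ is finite, there is a finite set $W\subset M$ with
$$Q(\Lambda)\subset Q(W)+c\mathcal O .$$

Let $\alpha\in Q(\Lambda)$ be balanced, with $\delta\operatorname{Tr}\alpha>\max_{w\in W}\operatorname{Tr}Q(w)$. Choose $w\in W$ with $\alpha-Q(w)\in c\mathcal O$. For every $i$ we have $\sigma_i(\alpha)\geq\delta\operatorname{Tr}\alpha>\sigma_i(Q(w))$, so
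$$\alpha-Q(w)\in c\mathcal O^+\subset Q(P).$$
As $P$ is orthogonal to $M$, this gives $\alpha\in Q(M+P)$.

The remaining balanced elements of $Q(\Lambda)$ have bounded trace, so they are finite in number. For each of them, adjoin to $M+P$ a vector of $\Lambda$ representing it. The resulting lattice $L\subset\Lambda$ represents every balanced element of $Q(\Lambda)$. By (D), $Q(L)=Q(\Lambda)$. ∎

## 4. Proof of Theorem A

**Step 1. Every criterion set contains $\mathcal C_S^{\mathcal X}$.** If $C\subset S$ omits a critical class, a witness for that class represents $C$ but not $S$.

**Step 2. Every subset of $S$ containing $\mathcal C_S^{\mathcal X}$ is a criterion set.** Let $L\in\mathcal X$, and suppose that the set $T$ of classes in $S$ not represented by $L$ is nonempty. Choose $\alpha\in T$ of least norm. It suffices to show that $\alpha$ is critical.

Form the possibly infinite orthogonal direct sum
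$$\Lambda=L\perp\bigoplus_{\beta\in T\setminus\{\alpha\}}\langle\beta\rangle .$$
It represents $S\setminus\{\alpha\}$. Suppose that it also represents $\alpha$, say $\alpha=Q(v)+\sum\beta x_\beta^2$ with $v\in L$ and $x_\beta\in\mathcal O$. Some $x_\beta$ is nonzero, since $\alpha\notin Q(L)$. All summands are totally positive or zero, so
$$\mathrm N(\alpha)\ge\mathrm N(\beta x_\beta^2)\ge\mathrm N(\beta)\ge\mathrm N(\alpha).$$
Equality in the first inequality forces $\alpha=\beta x_\beta^2$. Equality in the second forces $x_\beta\in\mathcal U$. This is impossible, because $\alpha$ and $\beta$ are different classes.

So $\Lambda$ does not represent $\alpha$. By Theorem B, some finite subsum $L\perp\langle\beta_1\rangle\perp\dots\perp\langle\beta_n\rangle$ has the same values as $\Lambda$. This lattice lies in $\mathcal X$ and is a witness for $\alpha$.

**Step 3. The set $\mathcal C_S^{\mathcal X}$ is finite.** Suppose not, and enumerate $S=\{s_1,s_2,\dots\}$. By Step 1, no finite set is a criterion set. So for each $n$ there is a lattice $L_n$ that does not represent $S$ but contains vectors $v_{n,1},\dots,v_{n,n}$ with $Q(v_{n,i})=s_i$.

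Fix $i$ and $j$. The elements $2B(v_{n,i},v_{n,j})$ lie in $\mathcal O$. By Cauchy–Schwarz, their images under each embedding $\sigma$ have absolute value at most $2\sqrt{\sigma(s_is_j)}$. They therefore take finitely many values as $n$ varies. A diagonal argument gives a subsequence of indices $n$ along which every $B(v_{n,i},v_{n,j})$ is eventually equal to a constant $b_{ij}$.

Let $E$ be the $K$-vector space with basis $x_1,x_2,\dots$ and bilinear form $B(x_i,x_j)=b_{ij}$. By construction:

> $(**)$ For every $k$ there is $n\geq k$ such that the linear map $\sum_{i\le k}Kx_i\to KL_n$ given by $x_i\mapsto v_{n,i}$ preserves $B$.

Hence $Q$ takes values in $\mathcal O^+\cup\{0\}$ on $\sum\mathcal Ox_i$. Moreover, a vector $x\in E$ with $Q(x)=0$ is sent to $0$ by the maps in $(**)$ for all large $k$, so it lies in the radical $E^\perp$. Thus the image of $\sum\mathcal Ox_i$ in $E/E^\perp$ is a positive module, and it represents $S$.

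By Theorem B, there is $k$ such that $Q$ already takes all the values $s_1,s_2,\dots$ on $\sum_{i\le k}\mathcal Ox_i$. By $(**)$, some $L_n$ then represents $S$, a contradiction. ∎

## 5. The complementary statements

The proof of Theorem A is complete. For completeness we also recover the accompanying results [KKR, Theorems 1.2, 3.3(c), 5.1 and 5.3], by arguments close to the original ones. Superscripts denote the five standard families.

**Corollary.**

1. *For every $S$,*
$$\mathcal C_S^{\rm diag}\subset\mathcal C_S^{\rm cl,fr}=\mathcal C_S^{\rm cl}\subset\mathcal C_S^{\rm fr}=\mathcal C_S^{\rm all}.$$
2. *For $S=\mathcal O^+/\mathcal U^2$, these sets are stable under automorphisms of $K$ and under multiplication by totally positive units.*
3. *Let $C\subset\mathcal O^+/\mathcal U^2$, not necessarily contained in $S$. If each lattice in $\mathcal X$ represents $C$ exactly when it represents $S$, then $\mathcal C_S^{\mathcal X}\subset C$.*

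*Proof.* (1) A witness in one family is a witness in any larger family. It remains to turn a witness $L$ for $\alpha$ into a free one. Since $\mathcal O$ is a Dedekind domain, $L$ is projective, so $L\oplus L'\cong\mathcal O^n$ for some module $L'$. Give $L'\subset\mathcal O^n$ the restriction of the form $k(y_1^2+\dots+y_n^2)$, where $k>\mathrm N(\alpha)$ is an integer. Then $L\perp L'$ is free, and it is classical if $L$ is. Every vector outside $L$ has a value of norm at least $k^d>\mathrm N(\alpha)$, so $L\perp L'$ is still a witness.

(2) Let $L$ be a witness for $\alpha$. For a totally positive unit $\varepsilon$, the lattice $(L,\varepsilon Q)$ is a witness for $\varepsilon\alpha$. For an automorphism $\sigma$, give $L$ the form $\sigma\circ Q$ and the scalar multiplication $a\cdot v=\sigma^{-1}(a)v$, as in [KR, §2]. The result is a witness for $\sigma(\alpha)$. Both operations are invertible and preserve each standard family.

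(3) Both $S$ and $C$ are criterion sets for $S\cup C$. By Theorem A, the set $D=\mathcal C_{S\cup C}^{\mathcal X}$ lies in $S\cap C$ and is a criterion set for $S\cup C$. It is therefore a criterion set for $S$, so $\mathcal C_S^{\mathcal X}\subset D\subset C$. ∎
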